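\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Partial sums of Dirichlet series and roots of unity]{Partial sums of bounded Dirichlet series and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal S_N$ denote the $N$-th partial sum operator on the space $\mathcal H^\infty$ of bounded Dirichlet series. Chen and Fu proved that its norm is at least $(\frac{1}{2\pi}+o(1))\log N$, using Hilbert's inequality with its sharp constant. We give a shorter, self-contained proof, based on the orthogonality of the roots of unity and a geometric sum. It shows that
$$
\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}>\frac{1}{2\pi}\log N
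$$
for every $N\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

A partial sum of a bounded power series can be much larger than the series itself. Landau \cite{Landau} determined how much: for functions bounded by $1$ in the unit disc, the largest possible supremum norm of the $N$-th partial sum is $\frac1\pi\log N+O(1)$.

The same question can be asked in the Hardy spaces $\mathcal H^p$ of Dirichlet series, for which we refer to \cite{QQ}. Only $\mathcal H^\infty$ is needed here. Its elements are the bounded holomorphic functions on $\operatorname{Re}s>0$ that are given by a convergent series $f(s)=\sum_{n\geq1}a_nn^{-s}$ when $\operatorname{Re}s$ is large. We write
$$
\|f\|_{\mathcal H^\infty}:=\sup_{\operatorname{Re}s>0}|f(s)|,
\qquad
\mathcal S_Nf(s):=\sum_{n\leq N}a_nn^{-s}.
$$

For $1<p<\infty$ the operators $\mathcal S_N$ are uniformly bounded on $\mathcal H^p$, and the best bound was found by Konyagin, Queff\'elec, Saksman and Seip \cite{KQSS}. On $\mathcal H^1$ their norms have order $\log N/\log\log N$, by an upper bound of Bondarenko, Brevig, Saksman and Seip \cite{BBSS} and a recent lower bound of Andersson \cite{An}. On $\mathcal H^\infty$, Balasubramanian, Calado and Queff\'elec \cite[Lemma~1.1]{BCQ} showed that, with an absolute constant $C$,
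\begin{equation}\label{eq:upper}
\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}\leq C\log N,\qquad N\geq2.
\end{equation}
Chen and Fu \cite[Theorem~1.1]{CF} proved that this order is attained:
\begin{equation}\label{eq:CF}
\liminf_{N\to\infty}\frac{\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}}{\log N}\geq\frac1{2\pi}.
\end{equation}
They observed that $\mathcal S_N$ acts as a triangular truncation on the array of monomials $(m\lfloor N/j\rfloor)^{-s}$, with $m$ and $j$ up to about $\sqrt N$. They bound a polynomial in these monomials by the $\ell^\infty\to\ell^1$ norm of its coefficient matrix and, following Kwapie\'n and Pe{\l}czy\'nski \cite{KP}, take the matrix of the discrete Hilbert transform. Hilbert's inequality with the sharp constant $\pi$ and the asymptotics of a double harmonic sum then give \eqref{eq:CF}.

We keep their observation about $m\lfloor N/j\rfloor$, which is reproved below in one line, and replace the rest of the argument. We write down products, indexed by roots of unity, whose absolute values have a small sum. These can be added with arbitrary phases, and we choose the phases that align their partial sums. Thus there is no test matrix to find and no matrix norm to estimate. In particular, Hilbert's inequality is neither used nor reproved, and $\pi$ enters only because a chord is shorter than its arc.

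Finite Fourier analysis is a known tool for the triangular truncation of matrices. Our computation is a variant of the circulant arguments of Mathias \cite{Ma} and of Matou\v{s}ek, Nikolov and Talwar \cite[Section~4.1]{MNT}; the asymptotic constant $1/\pi$ in the matrix problem is due to Angelos, Cowen and Narayan \cite{ACN}. No result of these papers is needed. We obtain the theorem of Chen and Fu in the following form, which has no error term.

\begin{theorem}\label{thm:main}
For every integer $N\geq1$,
$$
\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}>\frac1{2\pi}\log N.
$$
Hence \eqref{eq:CF} holds and, in view of \eqref{eq:upper}, $\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}\asymp\log N$ for $N\geq 2$.
\end{theorem}

\section{Proof}

Fix $N\geq1$, put $d:=\lfloor\sqrt N\rfloor$, and let $\omega$ range over the $d$-th roots of unity. Since $\sum_\omega\omega^k=0$ for $0<|k|<d$, expanding the square gives
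\begin{equation}\label{eq:orth}
\sum_\omega\bigg|\sum_{j=1}^d\omega^{\pm j}x_j\bigg|^2=d\sum_{j=1}^d|x_j|^2\leq d^2
\qquad\text{whenever } |x_1|,\dots,|x_d|\leq1.
\end{equation}

\subsection{The twisted products}
Consider the Dirichlet polynomials
$$
F_\omega(s):=\bigg(\sum_{m=1}^d\omega^{-m}m^{-s}\bigg)\bigg(\sum_{j=1}^d\omega^{j}\left\lfloor\frac Nj\right\rfloor^{-s}\bigg),
$$
and put $c_\omega:=(\mathcal S_NF_\omega)(0)$.

\begin{lemma}\label{lem:products}
We have $\sum_\omega|F_\omega(s)|\leq d^2$ for $\operatorname{Re}s>0$. Moreover,
$$
c_1=\frac{d(d+1)}2,\qquad c_\omega=\frac d{1-\omega}\quad(\omega\neq1).
$$
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality and \eqref{eq:orth}, applied to each factor of $F_\omega$.

For $1\leq j\leq d$, the quotient $q=\lfloor N/j\rfloor$ is at least $j$, so
$$
jq\leq N<jq+j\leq(j+1)q.
$$
When $F_\omega$ is multiplied out, $\mathcal S_N$ therefore keeps exactly the terms with $m\leq j$. By linearity,
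$$
c_\omega=\sum_{j=1}^d\sum_{m=1}^j\omega^{j-m}.
$$
For $\omega=1$ the inner sum is $j$. For $\omega\neq1$ it is $(1-\omega^j)/(1-\omega)$, and $\sum_{j=1}^d\omega^j=0$. This gives both formulas.
\end{proof}

\subsection{The choice of phases}
Set
$$
f:=\frac1{d^2}\sum_\omega\frac{|c_\omega|}{c_\omega}\,F_\omega .
$$
By Lemma~\ref{lem:products}, $\|f\|_{\mathcal H^\infty}\leq1$. Since the Dirichlet polynomial $\mathcal S_Nf$ is continuous at $0$,
$$
\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}
\geq(\mathcal S_Nf)(0)
=\frac1{d^2}\sum_\omega|c_\omega|
\geq\frac12+\sum_{\omega\neq1}\frac1{d\,|1-\omega|}.
$$
For $1\leq k<d/2$, the two roots $e^{\pm2\pi ik/d}$ lie within distance $2\pi k/d$ of $1$, so together they contribute at least $1/(\pi k)$ to the last sum. Hence
$$
\|\mathcal S_N\|_{\mathcal H^\infty\to\mathcal H^\infty}
\geq\frac12+\frac1\pi\sum_{1\leq k<d/2}\frac1k
\geq\frac12+\frac1\pi\log\frac d2
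>\frac1{2\pi}\log N,
$$
where the final step uses $d\geq\sqrt N/2$ and $\log4<\pi/2$. This proves Theorem~\ref{thm:main}. \qed

\vspace{0.2cm}

\noindent\textbf{AI Disclosure.}
This note, including its proof, was produced by Claude, an AI system made by Anthropic, starting from the paper \cite{CF}.

\begin{thebibliography}{99}

\bibitem{An}
V.~Andersson, \emph{On the asymptotic growth of the norm of the partial sum operator on $\mathcal H^1$}, preprint (2026), arXiv:2610.23666.

\bibitem{ACN}
J.~R. Angelos, C.~C. Cowen and S.~K. Narayan, \emph{Triangular truncation and finding the norm of a Hadamard multiplier}, Linear Algebra Appl. \textbf{170} (1992), 117--135.

\bibitem{BCQ}
R.~Balasubramanian, B.~Calado and H.~Queff\'elec, \emph{The Bohr inequality for ordinary Dirichlet series}, Studia Math. \textbf{175} (2006), 285--304.

\bibitem{BBSS}
A.~Bondarenko, O.~F. Brevig, E.~Saksman and K.~Seip, \emph{Linear space properties of $H^p$ spaces of Dirichlet series}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6677--6702.

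\bibitem{CF}
Y.~Chen and X.~Fu, \emph{A note on the partial sum of bounded Dirichlet series}, preprint (2026), arXiv:2608.17989.

\bibitem{KQSS}
S.~Konyagin, H.~Queff\'elec, E.~Saksman and K.~Seip, \emph{Riesz projection and bounded mean oscillation for Dirichlet series}, Studia Math. \textbf{262} (2022), 121--149.

\bibitem{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{Landau}
E.~Landau, \emph{Absch\"atzung der Koeffizientensumme einer Potenzreihe}, Arch. Math. Phys. (3) \textbf{21} (1913), 42--50, 250--255.

\bibitem{Ma}
R.~Mathias, \emph{The Hadamard operator norm of a circulant and applications}, SIAM J. Matrix Anal. Appl. \textbf{14} (1993), 1152--1167.

\bibitem{MNT}
J.~Matou\v{s}ek, A.~Nikolov and K.~Talwar, \emph{Factorization norms and hereditary discrepancy}, arXiv:1408.1376.

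\bibitem{QQ}
H.~Queff\'elec and M.~Queff\'elec, \emph{Diophantine Approximation and Dirichlet Series}, 2nd ed., Hindustan Book Agency and Springer, 2020.

\end{thebibliography}

\end{document}
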